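\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top = 1 in, bottom = 1 in, left = 1.2 in, right = 1.2 in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Asymptotic stability of the Majda-Biello solitary waves in $L^2$ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the long-time behavior, near solitary waves, of the Majda-Biello system
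\[
\left\{\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\alpha v_{xxx}&=&-(uv)_x,
\end{array}\right.\qquad x\in\R,\ t\geq 0.
\]
For every $\alpha\geq\frac45$, and for all smaller $\alpha>0$ outside a discrete set, we prove that solitary waves and well-separated sums of them are orbitally and asymptotically stable under small $L^2$ perturbations. The range $\alpha\ge\frac45$ contains the physical values of $\alpha$ and the resonant value $\alpha=4$, for which the well-posedness theory in $H^s$ requires $s\geq\frac34$. The result holds for all weak solutions that obey the local mass inequality. The main difficulty is that the profile is not explicit when $\alpha\neq1$. We reduce the profile equations to a first order system, extract pointwise bounds from it, and use them to prove that a virial form is positive. This rules out embedded eigenvalues of the linearized operator without perturbation from $\alpha=1$ and without computer assistance.
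\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification. 35Q53; 35B35; 35B40; 37K40.\\
Key words and phrases. KdV-KdV systems; Majda-Biello systems; Solitary waves; Asymptotic stability.}

\tableofcontents

\section{Introduction}
\subsection{Literature review and main result}
This paper concerns real-valued solutions $U=(u,v)$ of the Majda-Biello system on $\R$ with $\alpha>0$. In vector form it reads
\begin{equation}\label{MB}
U_t+\p_x\big(AU_{xx}+\cN(U)\big)=0,\qquad U|_{t=0}=U_0,
\end{equation}
where $A=\mathrm{diag}(1,\alpha)$ and $\cN(U)=(\frac12v^2,\,uv)$. Majda and Biello \cite{MB03} derived it to describe the exchange of energy between equatorial and barotropic Rossby waves. The values they computed are $\alpha=0.899$, $0.960$ and $0.980$ (see \cite{Oh09}). Smooth solutions conserve the mass $\int|U|^2$ and the energy $\int(U_x\cdot AU_x-uv^2)$. The Cauchy theory in $H^s(\R)$ depends on $\alpha$ as follows.

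\textbf{Case 1: $\alpha=1$ or $\alpha>4$.} The problem is locally well-posed for $s>-\frac34$ \cite{Oh09,YZ22}, and the mass makes the solutions global for $s\ge0$.

\textbf{Case 2: $\alpha\in(0,4)\setminus\{1\}$.} Oh \cite{Oh09} proved global well-posedness for $s\geq0$.

\textbf{Case 3: $\alpha=4$.} Local well-posedness holds for $s\geq\frac34$ \cite{YZ22}, and the solution map is not $C^2$ below this index \cite{YLZ24}. Yang \cite{Yan25} showed that these solutions are global, using the I-method with two $I$-operators.

For the periodic problem, see \cite{Oh09,WY26}. None of these results describes the global solutions as $t\to\infty$. We do so here near solitary waves.

For each $\alpha>0$, the equation $-AQ''+Q=\cN(Q)$ has exactly one solution $Q=(p,q)$ whose components are positive, even and decreasing to $0$ on $(0,\infty)$. It is also the profile of solitons in quadratic optical media \cite{Lop09,Yew00}. It generates the solitary waves $Q^{\pm}_c(x-ct)$ of \eqref{MB}, where
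\[
Q_c^{\pm}(x)=c\,(p,\pm q)(\sqrt c\,x),\qquad c>0.
\]
If $\alpha=1$, then $p=\frac32\,\mathrm{sech}^2\frac x2$ and $q=\sqrt2\,p$. For $\alpha\neq1$ no closed formula is available. Interactions of solitary waves were studied numerically by Biello \cite{Bie09}.

For the single KdV equation the stability theory is well developed. Pego and Weinstein \cite{PW94} proved asymptotic stability in exponentially weighted spaces. Martel and Merle \cite{MM01,MM08} proved it in the energy space, and with Tsai \cite{MMT02} they treated sums of solitons. Below the energy space, the I-method gives estimates that deteriorate with time \cite{RS03}. Stability for all time in $L^2$ or $H^{-1}$ was obtained through integrability in \cite{MV03,AMV13,KV22}. Mizumachi and Tzvetkov \cite{MT14} reproved the $L^2$ stability of one soliton from the linear estimates of \cite{PW94}.

These asymptotic stability theorems rest on spectral information that comes from an explicit soliton or from the scalar structure of the equation. Neither is available for \eqref{MB} with $\alpha\ne1$, and we know of no earlier asymptotic stability result in that case, in any topology.

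Since $L^2$ lies below the well-posedness theory when $\alpha=4$, we work with weak solutions. Let $\theta(x)=(1+e^{-x})^{-1}$. By a \emph{weight} we mean a function
\begin{equation}\label{weight}
\varphi(x,t)=\theta\big(b(x-r(t))\big),\qquad b>0,\quad r \text{ Lipschitz}.
\end{equation}
Throughout, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote the norm and the inner product of $L^2(\R)$.

\begin{definition}\label{Def, suitable}
A \emph{suitable solution} of \eqref{MB} is a weakly continuous map $U:[0,\infty)\to L^2$ that solves \eqref{MB} in distributions, satisfies $\|U(t)\|\leq\|U_0\|$, and obeys
\begin{equation}\label{local_mass}
\Big[\int\varphi|U|^2\Big]_0^T+3\int_0^T\!\!\int\varphi_x\,U_x\cdot AU_x\leq\int_0^T\!\!\int\big(\varphi_t|U|^2+\varphi_{xxx}U\cdot AU+2\varphi_x uv^2\big),
\end{equation}
with a finite left side, for every weight $\varphi$ and every $T>0$.
\end{definition}

For smooth solutions, \eqref{local_mass} is Kato's identity \cite{Kat83}. Every $U_0\in L^2$ has a suitable solution, and all solutions in Cases 1--3 with $s\geq0$ are suitable (Appendix \ref{Sec, weak}). Our main result is the following.

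\begin{theorem}\label{Thm, main}
There is a set $\cE\subset(0,\frac45)$, with no accumulation point in $(0,\infty)$, such that the following holds for every $\alpha\in(0,\infty)\setminus\cE$. Let $N\geq1$ and $0<c_1^0<\dots<c_N^0$, and for each $j$ let $Q^j$ be $Q^+$ or $Q^-$. Then there exist $\delta_0,C>0$ with the following property. Suppose that $0<\delta\leq\delta_0$ and
\[
\Big\|U_0-\sum_{j=1}^NQ^j_{c_j^0}(\cdot-y_j^0)\Big\|\leq\delta,\qquad y^0_{j+1}-y_j^0\geq C\log\frac1\delta\quad(1\le j<N).
\]
Then for every suitable solution $U$ with data $U_0$, there are speeds $c_j^+$ and Lipschitz functions $y_j(t)$ such that
\begin{gather}
\sup_{t\geq0}\Big\|U(t)-\sum_{j=1}^NQ^j_{c_j^0}(\cdot-y_j(t))\Big\|+\sum_{j=1}^N|c_j^+-c_j^0|\leq C\delta,\label{orbital}\\
\lim_{t\to\infty}\Big\|U(t)-\sum_{j=1}^NQ^j_{c_j^+}(\cdot-y_j(t))\Big\|_{L^2(x>C\delta^{4/3}t)}=0,\label{asymptotic}
\end{gather}
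and $\dot y_j(t)\to c_j^+$ as $t\to\infty$ outside a null set of times.
\end{theorem}

We add three comments.
\begin{itemize}
\item For $\alpha=4$, the theorem applies to the global $H^s$ solutions of \cite{Yan25}, and the perturbation may be arbitrarily large in $H^s$. It also applies for $0\le s<\frac34$, since the proof does not use uniqueness.
\item The power $\delta^{4/3}$ cannot be improved. A solitary wave of norm $\delta/2$ has speed comparable to $\delta^{4/3}$. If it is placed far to the left, it survives forever, by the theorem applied to $N+1$ waves.
\item We expect $\cE$ to be empty, but we have not proved this.
\end{itemize}

\subsection{Outline of the approach}
Let $\cL=\p_xL$ be the linearization of \eqref{MB} around $Q$. The central problem is to show that $\cL$ has no eigenvalue $i\omega\ne0$ embedded in its continuous spectrum. Such an eigenvalue would be an oscillation of the wave that does not radiate.

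As in the work of Martel and Merle \cite{MM01,MM08} and of Martel \cite{Mar06}, we use a virial identity for the dual variable $z=Lw$. For scalar equations, the weight $-Q'/Q$ turns the virial form into a weighted square \cite{Mar06,MM08}. We have no such identity for the system. We therefore use the weight $x$, which leads to
\begin{equation}\label{virial_form}
\cB(z)=\int_\R\Big(3z'\cdot Az'+|z|^2-2(xq)'z_1z_2-(xp)'z_2^2\Big)dx.
\end{equation}
We need $\cB$ to be positive on the orthogonal complement of $\Lambda Q=Q+\frac x2Q'$. This is a quantitative statement about an unknown profile, and it must hold on an unbounded range of $\alpha$.

There are two new ingredients. First, $m=-q'/q$, $n=-p'/p$ and $\rho=m'/(1-m^2)$ solve a closed first order system. Its invariant regions give bounds on $Q$ that are uniform in $\alpha\geq\frac45$. Second, we treat the orthogonality condition by a Lagrange multiplier equal to a point value of $z_2$. The positivity of $\cB$ then reduces to three scalar inequalities, which those bounds are accurate enough to prove. For $\alpha<\frac45$ we continue analytically in $\alpha$, as Pego and Weinstein \cite{PW94} did in the power of the nonlinearity.

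The spectral result gives exponential decay of $e^{t\cL}$ in a weighted space. The idea of deriving $L^2$ stability from such decay is due to Mizumachi and Tzvetkov \cite{MT14}, who subtract an auxiliary small solution from $U$. We instead cut off the remainder at a large distance $\ell$ ahead of each wave. The cutoff costs a factor $e^{a\ell}$, while \eqref{local_mass} controls the incoming radiation with a gain $e^{-2a\ell}$. This closes the estimate for any suitable solution.

\subsection{Organization of the paper}
Section \ref{Sec, profile} studies the profile $Q$, and Section \ref{Sec, virial} proves the positivity of $\cB$. Section \ref{Sec, linear} locates the spectrum of $\cL$ and derives the linear decay. Theorem \ref{Thm, main} is proved in Section \ref{Sec, stability}. Appendix \ref{Sec, weak} constructs suitable solutions.

\section{Solitary waves}\label{Sec, profile}
\subsection{The profile and the linearized operator}
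Replacing $U(x,t)$ by $U(\sqrt\alpha\,x,\sqrt\alpha\,t)$ preserves speeds and suitable solutions, and only changes the constants in Theorem \ref{Thm, main}. So from now on we take
\[
A=\mathrm{diag}(A_1,A_2)=\mathrm{diag}(1/\alpha,\,1),\qquad \kappa_0=\min\{1,\sqrt\alpha\}.
\]
The profile equations become
\begin{equation}\label{profile}
p''=\alpha\big(p-\tfrac12q^2\big),\qquad q''=q-pq.
\end{equation}
We write
\[
V(U)=\begin{pmatrix}0&v\\ v&u\end{pmatrix},\qquad V=V(Q),\qquad L=-A\p_x^2+1-V.
\]
Translation and scaling give
\begin{equation}\label{L_id}
LQ'=0,\qquad L\Lambda Q=-Q,\qquad \la\Lambda Q,Q\ra=\tfrac34\|Q\|^2.
\end{equation}

\begin{lemma}\label{Lemma, exist}
For $\alpha>0$, the system \eqref{profile} has a positive even solution with $p',q'<0$ on $(0,\infty)$. It is $O(e^{-\kappa|x|})$, together with its derivatives, for each $\kappa<\kappa_0$. Moreover, $\la Lh,h\ra\geq0$ whenever $h\in H^1$ and $\la h,Q\ra=0$.
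\end{lemma}
\begin{proof}
We maximize $\int h_1h_2^2$ under the constraint $\int(h'\cdot Ah'+|h|^2)\leq1$. By rearrangement we may restrict to nonnegative even functions that are nonincreasing on $(0,\infty)$. Bounded sets of such functions in $H^1$ are precompact in $L^3$, so a maximizer exists. A positive multiple $Q$ of it solves $Q=(1-A\p_x^2)^{-1}\cN(Q)$. The kernels of $(1-A_j\p_x^2)^{-1}$ are positive and strictly decreasing in $|x|$, which gives the strict signs. The decay is standard.

The second variation gives $L\geq0$ on the hyperplane $\cN(Q)^\perp$. If $h\perp Q$ and $\la Lh,h\ra<0$, then by \eqref{L_id} $L$ is negative definite on the plane spanned by $h$ and $\Lambda Q$. This is impossible, because that plane meets the hyperplane nontrivially.
\end{proof}

\subsection{Reduction to a first order system}
For $x\geq0$, set
\[
m=-\frac{q'}q,\qquad n=-\frac{p'}p,\qquad \rho=\frac{p}{1-m^2}-1.
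\]

\begin{lemma}\label{Lemma, system}
For $\alpha>0$ we have $0\le m<1$, $0\le n<\sqrt\alpha$ and $0<\rho<1$. Furthermore,
\begin{equation}\label{system}
m'=\rho(1-m^2),\qquad n'=(\alpha-n^2)\frac{1-\rho}{2\rho},\qquad \rho'=(1+\rho)(2\rho m-n),
\end{equation}
and
\begin{equation}\label{q2p}
\frac{q^2}{p}=\frac{1+\rho}{\rho}\Big(1-\frac{n^2}\alpha\Big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{profile}, $(q^2-q'^2)'=p\,(q^2)'$. Integrating over $(x,\infty)$, where $p$ and $q$ decrease, gives $0<1-m^2<p$. Hence $\rho>0$ and $m'=m^2-1+p=\rho(1-m^2)$.

The first integral $p'^2/\alpha+q'^2=p^2+q^2-pq^2$ says that $p^2(1-n^2/\alpha)=q^2m'$. This gives $n^2<\alpha$ and \eqref{q2p}. Inserting \eqref{q2p} in $n'=n^2-\alpha+\alpha q^2/(2p)$ gives the second equation in \eqref{system}. The third is the logarithmic derivative of $1+\rho=p/(1-m^2)$.

Suppose that $x_1\geq0$ is the first point where $\rho\geq1$, and let $D=2m-n$. Then $D(x_1)\geq0$, because either $x_1=0$, or $\rho(x_1)=1$ and $\rho'(x_1)\geq0$. We have
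\[
(\rho-1)'=(1+\rho)\big(2m(\rho-1)+D\big),
\]
and $D'>0$ wherever $\rho\geq1$. So $D$ increases and $\rho>1$ on all of $(x_1,\infty)$, and therefore $\rho\to\infty$. The second equation in \eqref{system} then drives $n$ below zero, a contradiction.
\end{proof}

Uniqueness and nondegeneracy of $Q$ are known, see \cite{Lop09,Yew00}. We include short proofs.

\begin{lemma}\label{Lemma, kernel}
The positive, even, decreasing solution $Q$ is unique, and $\ker L=\mathrm{span}\{Q'\}$. If $h\perp Q$ and $\la Lh,h\ra=0$, then $h\in\mathrm{span}\{Q'\}$.
\end{lemma}
\begin{proof}
By \eqref{q2p}, the number $\rho(0)$ determines $Q(0)$ and hence $Q$. The system \eqref{system} is cooperative in the variables $(m,-n,\rho)$. So if two profiles had $\rho(0)<\tilde\rho(0)$, then $m\leq\tilde m$, $n\geq\tilde n$ and $\rho\leq\tilde\rho$ for all $x\geq0$. The function $f=\log\frac{1+\tilde\rho}{1+\rho}$ would satisfy $f(0)>0$ and $f'\geq2mf$, so it would be unbounded. This contradicts $\tilde\rho<1$.

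Now let $(f,qh)\in\ker L$ be real. Then
\[
f''=\alpha(f-q^2h),\qquad (q^2h')'=-q^2f.
\]
Thus $(f,f',-h,-q^2h')$ solves a linear system with nonnegative coefficients. If these four quantities are nonnegative at $0$, they are nondecreasing on $(0,\infty)$, and $f(\infty)=0$ forces $f=h=0$. We apply this to even and odd elements of the kernel.

For an even element, the Wronskian with $Q'$ vanishes, so
\[
\alpha^{-1}p''(0)f(0)+q''(0)q(0)h(0)=0.
\]
Both $p''(0)$ and $q''(0)$ are negative by \eqref{system}. After a change of sign we have $f(0)\geq0\geq h(0)$, so the element is zero. For an odd element, we subtract a multiple of $Q'$ to get $h'(0)=0$, and change the sign so that $f'(0)\geq0$. The result is again zero.

Finally, if $h\perp Q$ and $\la Lh,h\ra=0$, then $Lh\in\mathrm{span}\{Q\}$ by Lemma \ref{Lemma, exist}. So $h\in\mathrm{span}\{Q',\Lambda Q\}$, and \eqref{L_id} excludes $\Lambda Q$.
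\end{proof}

\subsection{Properties of the profile for $\alpha\geq\frac45$}

\begin{lemma}\label{Lemma, shape}
Let $\alpha\geq\frac45$. Then on $[0,\infty)$ we have $\rho>\frac49$ and $\frac89m\leq n\leq2m$, and $n$ is concave.
\end{lemma}
\begin{proof}
\textbf{Step 1: $\rho>\frac49$.} Let $D=n-\frac89m$, so that
\[
(\tfrac49-\rho)'=(1+\rho)\big(2m(\tfrac49-\rho)+D\big).
\]
If $x_1\ge0$ is the first point where $\rho\leq\frac49$, then $D(x_1)\geq0$, as in Lemma \ref{Lemma, system}. Wherever $\rho\leq\frac49$,
\[
D'\geq\tfrac58(\alpha-n^2)-\tfrac{32}{81}(1-m^2)\geq\tfrac58\big(\alpha-\tfrac{64}{81}\big)-\tfrac58\big(n+\tfrac89m\big)D.
\]
Since $\alpha>\frac{64}{81}$, it follows that $D>0$ and $\rho<\frac49$ on $(x_1,\infty)$, and that $\liminf_{x\to\infty}D>0$. Then $\rho'\leq-D$ contradicts $\rho>0$.

\textbf{Step 2: a monotonicity formula.} Let $\gamma=n/m$ and $d=n'/m'>0$. Then $\gamma(0+)=d(0)$ and $\gamma'=(d-\gamma)m'/m$. A computation with \eqref{system} gives
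\[
\frac{d'}{d}=\frac{m\,(1+3\rho-2\rho^2)}{\rho(1-\rho)}\big(\gamma-\Gamma(\rho)\big),\qquad \Gamma(\rho):=\frac{4\rho}{1+3\rho-2\rho^2}.
\]
The function $\Gamma$ increases, $\Gamma(\frac49)>\frac89$, $\Gamma(\frac12)=1$, and $\Gamma(\rho)\leq2\rho$ on $[\frac12,1]$. With $k=\max\{1,2\rho\}$, we thus have $\frac89<\Gamma(\rho)\leq k$.

\textbf{Step 3: $\gamma\geq\frac89$.} Let $(x_1,x_2)$ be a component of $\{x>0:\gamma<\frac89\}$. Then $D(x_1)=0$ and $d(x_1)\leq\frac89$, and $d$ decreases on $(x_1,x_2)$ by Step 2. So $D'=(d-\frac89)m'<0$ there, and $x_2=\infty$. Now $\rho'\geq-D$ contradicts $\rho<1$.

\textbf{Step 4: $\gamma\leq k$.} Let $(x_1,x_2)$ be a component of $\{x>0:\gamma>k\}$, and let $k_1=k(x_1)$. We claim that $d(x_1)\geq k_1$. This is clear if $x_1=0$. If $x_1>0$, then $\gamma(x_1)=k_1$. Also $k'(x_1)=0$, since either $2\rho(x_1)<1$, or $\gamma(x_1)=2\rho(x_1)$ and $\rho'(x_1)=0$. Hence $\gamma'(x_1)\geq0$, which proves the claim.

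On $(x_1,x_2)$, the function $d$ increases and $\rho$ decreases. So $k\le k_1$ there, while $n-k_1m$ is positive and increasing. Therefore $x_2=\infty$, and $-\rho'\geq n-k_1m$ contradicts $\rho>0$. In particular $n\le2m$.

\textbf{Step 5: concavity.} By \eqref{system},
\[
\frac{n''}{n'}=\frac{(3-\rho)n-2(1+\rho)m}{1-\rho}.
\]
This is nonpositive, because $\gamma\le\max\{1,2\rho\}\leq\frac{2(1+\rho)}{3-\rho}$ for $\frac13\le\rho<1$.
\end{proof}

It is convenient to measure $x$ by the even functions
\[
\tau=-\frac{xq'}{q}=xm,\qquad \sigma=-\frac{xp'}p=xn.
\]

\begin{lemma}\label{Lemma, bounds}
Let $\alpha\geq\frac45$ and $x\geq0$. Then the following hold.
\begin{enumerate}
\item[(a)] $\frac89\tau\leq\sigma\leq2\tau$, $\ xn'\leq n$, and $p\leq2e^{-\sigma/2}$.
\item[(b)] $2e^{-\tau}\leq q\leq\frac{13}6$, $\ q^2\leq\frac{13}4p$, and $q\leq\frac{15}4e^{-2x/3}$.
\item[(c)] $\tau\geq(3x/5)^2$ for $x\leq\frac53$, and $\tau>1$ for $x\geq\frac53$.
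\item[(d)] $q(\tau-1)\leq0.85$ if $\tau\geq1$, and $q(\tau-1)\leq\frac34$ if $\tau\geq\frac72$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{Lemma, shape}, since $p(0)=1+\rho(0)<2$ and $\int_0^xn\geq\sigma/2$.

By \eqref{q2p}, $q^2/p\le\frac{13}4$ and $q(0)=(1+\rho(0))/\sqrt{\rho(0)}\in[2,\frac{13}6]$. Since $m$ increases, $q\geq q(0)e^{-\tau}$. Next, $m'\geq\frac49(1-m^2)$ gives $m\geq\tanh\frac{4x}9$, and so $q\leq\frac{13}6(\cosh\frac{4x}9)^{-9/4}$. The weighted arithmetic-geometric mean inequality gives $\cosh y\geq3\cdot5^{-5/6}e^{2y/3}$. As $\frac{13}6(3\cdot5^{-5/6})^{-9/4}<3.74$, part (b) follows.

Part (c) follows from $m\geq\tanh\frac{4x}9$, the concavity of $\tanh$, and $\tanh\frac{20}{27}>\frac35$.

For (d), the function $g=1/q$ satisfies $g'=mg$ and $g''=(m'+m^2)g\leq g$. Hence $g(x-y)\leq g(x)(\cosh y-m(x)\sinh y)$ for $0\le y\leq x$. If $\tau\geq1$, then $x>1$ and we may take $y=\log2$. Using (b) and $\frac{15}{16}2^{2/3}<\frac32$, we get
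\[
q(x)\leq\tfrac14(5-3m)\,q(x-\log2)\leq\tfrac32(5-3m)\,e^{-2\tau/(3m)}.
\]
For fixed $m$, the function $(\tau-1)e^{-2\tau/(3m)}$ increases up to $\tau=1+\frac32m$ and then decreases. So
\[
q(\tau-1)\leq\tfrac94\,m(5-3m)\,e^{-1-2/(3m)}\leq\tfrac92e^{-5/3}<0.85,
\]
because the middle expression increases in $m\in(0,1]$. In the same way, for $\tau\geq\frac72$,
\[
q(\tau-1)\leq\tfrac{15}4(5-3m)\,e^{-7/(3m)}\leq\tfrac{15}2e^{-7/3}<\tfrac34.\qedhere
\]
\end{proof}

\section{Estimates on the virial form}\label{Sec, virial}
Throughout this section $\alpha\geq\frac45$, and (a)--(d) refer to Lemma \ref{Lemma, bounds}.

\subsection{Choice of the auxiliary functions}
Set
\[
W=(xq)'=q(1-\tau),\qquad P=p+\tfrac x2p'=p\big(1-\tfrac\sigma2\big),
\]
so that $\Lambda Q=(P,\frac12(q+W))$. Define the even functions
\[
\Phi=1-W^2-p(1-\sigma),\qquad \psi=\tfrac12(q+W)+WP.
\]
Let $z=(z_1,z_2)$ be real and $\mu\in\R$. We have $z_1^2-2z_1(Wz_2-\mu P)\geq-(Wz_2-\mu P)^2$. Therefore \eqref{virial_form} gives
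\begin{equation}\label{square}
\cB(z)+2\mu\la z,\Lambda Q\ra\geq\int_\R\Big(3z'\cdot Az'+\Phi z_2^2+2\mu\psi z_2-\mu^2P^2\Big).
\end{equation}
The last three terms can be regrouped as
\begin{equation}\label{regroup}
\Phi z_2^2+2\mu\psi z_2-\mu^2P^2=(\Phi+\psi)z_2^2+\mu^2(\psi-P^2)-\psi(z_2-\mu)^2.
\end{equation}
The next three lemmas treat the three terms on the right.

\subsection{Estimates on $\Phi$ and $\psi$}

\begin{lemma}\label{Lemma, pointwise}
$\Phi+\psi>0$ on $\R$.
\end{lemma}
\begin{proof}
Since $q=W+q\tau$,
\[
\Phi+\psi=1+W-W^2+\tfrac12q\tau+p(W-1)+p\sigma\big(1-\tfrac W2\big).
\]
\begin{itemize}
\item \textbf{Case 1: $W\geq1$.} Here $1\le W\leq q\le\frac{13}6$. By (a), the two terms containing $\tau$ and $\sigma$ add up to at least $\frac\tau2-\frac\tau3\geq0$. By (b), $W-p\leq W-\frac4{13}W^2\leq\frac{13}{16}$. So
\[
\Phi+\psi\geq1-(W-1)(W-p)\geq1-\tfrac76\cdot\tfrac{13}{16}>0.
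\]
\item \textbf{Case 2: $0\leq W<1$.} Now $\Phi+\psi\geq1-p(1-W)(1-\sigma)$, and we may assume $\sigma<1$. By (b), $W\geq2(1-\tau)^2\geq1-\frac32\tau$. So
\[
p(1-W)(1-\sigma)\leq3\tau\big(1-\tfrac89\tau\big)\leq\tfrac{27}{32}<1.
\]
\item \textbf{Case 3: $W<0$.} Let $w=-W=q(\tau-1)$, so that $0<w\leq0.85$ by (d). By (a),
\[
\Phi+\psi\geq1-w^2+\tfrac12(q-w)+pJ,\qquad J:=\tfrac89\tau\big(1+\tfrac w2\big)-1-w.
\]
If $\tau\geq\frac32$, then $J\geq\frac13(1-w)>0$. For $\tau\geq\frac72$ we have $w\leq\frac34$, so $1-w^2-\frac w2>0$. For $\frac32\leq\tau\leq\frac72$ we have $q\geq\frac25w$, so
\[
\Phi+\psi\geq1-w^2-0.3\,w\geq0.0225.
\]
If $1<\tau<\frac32$, then $q\geq2w$ and $w\leq\frac{13}6(\tau-1)$. Hence
\[
J\geq-\tfrac19+\tfrac89(\tau-1)-\tfrac59w\geq-\tfrac19-\tfrac{17}{108}>-0.27.
\]
Since $p\le2$, we get $\Phi+\psi\geq0.46+\frac w2-w^2\geq0.46-0.2975>0$.\qedhere
\end{itemize}
\end{proof}

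\begin{lemma}\label{Lemma, mean}
$\int_\R\psi\geq\int_\R P^2$.
\end{lemma}
\begin{proof}
Let $I=\int pq$. Integrating the second equation in \eqref{profile} gives $\int q=I$. From $\int(xpq)'=0$ we get $\int pq(\sigma+\tau)=I$, and then $\int pq(\sigma+\tau)^2\geq I$ by Cauchy-Schwarz. By (a), $\sigma\geq\frac8{17}(\sigma+\tau)$ and $\sigma\tau\geq\frac29(\sigma+\tau)^2$. As $\int W=0$, we obtain
\[
\int\psi=\frac I2+\int pq(1-\tau)\Big(1-\frac\sigma2\Big)=\frac I2+\frac12\int pq(\sigma+\sigma\tau)\geq\frac I2\Big(1+\frac8{17}+\frac29\Big)>\frac34I.
\]
On the other hand, $\int p^2\sigma=\frac12\int p^2$. Since $xn'\leq n$,
\[
\int_0^\infty p^2\sigma^2=\frac12\int_0^\infty(x^2n)'p^2\leq\frac32\int_0^\infty p^2\sigma.
\]
So $\int P^2\leq\frac{11}{16}\int p^2$. Multiplying the first equation in \eqref{profile} by $p$ gives $\int p^2\leq\frac12\int pq^2\leq\frac{13}{12}I$. Thus $\int P^2\leq\frac{143}{192}I<\frac34I$.
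\end{proof}

\begin{lemma}\label{Lemma, Hardy}
Let $f\in H^1(0,\infty)$ be real. Then
\begin{equation}\label{Hardy1}
\int_0^\infty\psi\,(f-f(1))^2\leq3\int_0^\infty f'^2.
\end{equation}
If $f(0)=0$, then also
\begin{equation}\label{Hardy2}
-\int_0^\infty\Phi f^2\leq3\int_0^\infty f'^2.
\end{equation}
\end{lemma}
\begin{proof}
By (a), $-2e^{-2}\leq P\leq2$. Hence
\[
\psi=\tfrac12q+W(P+\tfrac12)\leq\tfrac12q+\tfrac52W_+.
\]
On $[0,1]$ this gives $\psi\leq\frac{13}2<\frac34\pi^2$, and we use Wirtinger's inequality $\int_0^1(f-f(1))^2\leq\frac4{\pi^2}\int_0^1f'^2$.

On $[1,\infty)$ we use $(f(x)-f(1))^2\leq(x-1)\int_1^\infty f'^2$. By (b) and (c), $W_+\leq2\cdot\frac{16}{25}$ on $[1,\frac53]$ and $W_+=0$ beyond $\frac53$. So
\[
\int_1^\infty(x-1)\psi_+\leq\frac{15}8\cdot\frac94\,e^{-2/3}+\frac52\cdot\frac{32}{25}\cdot\frac29<2.17+0.72<3.
\]
This proves \eqref{Hardy1}.

For \eqref{Hardy2} it suffices to show that $\int_0^\infty x(-\Phi)_+\leq3$. Where $\tau\geq1$, (a) and (d) give $\Phi\geq1-0.85^2-\frac29>0$. Where $\tau<1$, we have $x<\frac53$ and $\tau\geq y:=(3x/5)^2$ by (c). There $-\Phi\leq\frac{169}{36}(1-y)^2+1-\frac{16}9y$. Since $x\,dx=\frac{25}{18}dy$,
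\[
\int_0^\infty x(-\Phi)_+\,dx\leq\frac{25}{18}\Big(\frac{169}{108}+\frac9{32}\Big)<2.6.\qedhere
\]
\end{proof}

\subsection{Key estimate on the virial form}

\begin{proposition}\label{Prop, virial}
Let $\alpha\geq\frac45$. If $z\in H^1(\R;\R^2)$ is nonzero and $\la z,\Lambda Q\ra=0$, then $\cB(z)>0$.
\end{proposition}
\begin{proof}
The coefficients of $\cB$ and the function $\Lambda Q$ are even, so we may treat the even and odd parts of $z$ separately.

If $z$ is even, we take $\mu=z_2(1)$ in \eqref{square} and \eqref{regroup}. Lemma \ref{Lemma, mean} and \eqref{Hardy1} give
\[
\cB(z)\geq\frac3\alpha\int z_1'^2+\int(\Phi+\psi)z_2^2,
\]
which is positive for $z\neq0$ by Lemma \ref{Lemma, pointwise}.

If $z$ is odd, we take $\mu=0$. The proof of \eqref{Hardy2} gives the constant $2.6$, so $\cB(z)\geq\frac3\alpha\int z_1'^2+0.4\int z_2'^2$.
\end{proof}

\section{Decay estimate of the linearized flow}\label{Sec, linear}
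Now let $\alpha>0$ be arbitrary and $0<a\leq\kappa_0/2$. Let $H^s_a$ be the space with norm $\|e^{ax}f\|_{H^s}$, and let $L^2_a=H^0_a$. We consider
\[
\cL=\p_xL=\cL_0-\p_xV,\qquad \cL_0=\p_x-A\p_x^3,
\]
on $L^2_a$ with domain $H^3_a$. After conjugation by $e^{ax}$, the $j$-th component of $\cL_0$ has the symbol $(i\xi-a)(1-A_j(i\xi-a)^2)$. Its real part is
\begin{equation}\label{symbol}
-a(1-A_ja^2)-3aA_j\xi^2\leq-\tfrac34a-3aA_j\xi^2.
\end{equation}
So $e^{t\cL_0}$ maps $H_a^{-s}$ to $L^2_a$ with norm $O(t^{-s/2}e^{-at/2})$ for $s\geq0$. By Duhamel's formula, $\cL$ generates a $C_0$-semigroup on $L^2_a$, and
\begin{equation}\label{short}
\|e^{t\cL}f\|_{L^2_a}\ls t^{-7/8}\|f\|_{H^{-7/4}_a},\qquad 0<t\leq1.
\end{equation}
Since $V:L^2_a\to H^{-1/2}_a$ is compact, the same formula shows that $e^{t\cL}-e^{t\cL_0}$ is compact. The essential growth bound of $e^{t\cL}$ is therefore at most $-a/2$. We use two standard consequences \cite[Section V.3]{EN00}. The spectrum of $\cL$ in $\{\re\lambda\ge-a/4\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Also, $e^{t\cL}$ decays exponentially on the spectral subspace complementary to the eigenvalues with $\re\lambda\geq0$.

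\subsection{Eigenvalues of the linearized operator}

\begin{lemma}\label{Lemma, eigen}
Let $\alpha>0$.
\begin{enumerate}
\item[(1)] The generalized kernel of $\cL$ is $\mathrm{span}\{Q',\Lambda Q\}$.
\item[(2)] $\cL$ has no eigenvalue with $\re\lambda>0$.
\item[(3)] If $\cL w=i\omega w$ with $w\in H^3_a$ and $\omega\in\R\setminus\{0\}$, then $w$ and its derivatives decay exponentially at $\pm\infty$. If moreover $\alpha\geq\frac45$, then $w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: behavior at infinity.} Let $w\in H^3_a$ and $\cL w=\lambda w$, with $\re\lambda\geq0$ and $\lambda\neq0$. Then $w$ and its derivatives decay exponentially at $+\infty$. Each component solves
\[
A_jw_j'''-w_j'+\lambda w_j=-(Vw)_j',
\]
and the right side decays exponentially at $-\infty$ because $a<\kappa_0$. The characteristic roots solve $\mu(1-A_j\mu^2)=\lambda$. By \eqref{symbol}, with $a$ replaced by any number in $(0,a]$, no root has $-a\leq\re\mu<0$. An imaginary root occurs only if $\lambda=i\omega$. It is then the simple root $i\xi_j$ with $\xi_j+A_j\xi_j^3=\omega$.

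Variation of constants now shows that, as $x\to-\infty$, $w_j$ equals $C_je^{i\xi_jx}$ up to a term that decays exponentially with its derivatives. If $\re\lambda>0$, the first term is absent.

Let $z=Lw/\lambda$, so that $z'=w$. For $\lambda=i\omega$, the equation $Lw=i\omega z$ shows that
\[
\im(\bar w\cdot Aw')+\frac\omega2|z|^2
\]
is constant in $x$. It vanishes at $+\infty$. Its limit at $-\infty$ is $\sum_j|C_j|^2\big(A_j\xi_j+\omega/(2\xi_j^2)\big)$, and $\xi_j$ has the sign of $\omega$. So $C_1=C_2=0$. In all cases, $w$ and $z$ decay exponentially at both ends.

\textbf{Step 2: proof of (2).} We have $\lambda\la w,Q\ra=-\la Lw,Q'\ra=0$, and
\[
(\re\lambda)\la w,Lw\ra=\re\la\p_xLw,Lw\ra=0.
\]
If $\re\lambda>0$, Lemma \ref{Lemma, kernel} gives $w\in\mathrm{span}\{Q'\}$. Then $\lambda w=\cL w=0$.

\textbf{Step 3: proof of (3).} By \eqref{L_id}, $\la z,\Lambda Q\ra=-\lambda^{-1}\la w,Q\ra=0$. We pair the equation $Lz'=i\omega z$ with $xz$, take the real part and integrate by parts:
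\[
0=-2\re\la Lz',xz\ra=\cB(\re z)+\cB(\im z).
\]
For $\alpha\geq\frac45$, Proposition \ref{Prop, virial} gives $z=0$, so $w=0$.

\textbf{Step 4: proof of (1).} If $\cL w=0$, then $Lw$ is a constant, and it is zero by the decay at $+\infty$. The characteristic roots of this second order system are $\pm A_j^{-1/2}$, so $w$ also decays at $-\infty$. Hence $w\in\mathrm{span}\{Q'\}$. Next, $\cL\Lambda Q=-Q'$. The chain stops here, because the range of $\cL$ is orthogonal to $Q$ while $\la\Lambda Q,Q\ra\neq0$.
\end{proof}

\subsection{The exceptional set}
Let $\cE$ be the set of $\alpha>0$ for which $\cL$ has a nonzero imaginary eigenvalue. It does not depend on $a$. Indeed, the root count in Step 1 above, applied at $+\infty$, shows that an exponentially decaying eigenfunction lies in $H^3_a$ for every $a\in(0,\kappa_0/2]$.

\begin{proposition}\label{Prop, discrete}
$\cE\subset(0,\frac45)$, and $\cE$ has no accumulation point in $(0,\infty)$.
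\end{proposition}
\begin{proof}
The inclusion is Lemma \ref{Lemma, eigen}(3). If $\alpha_k\to\alpha_0$, the maximizers in Lemma \ref{Lemma, exist} form, after normalization, a maximizing sequence for $\alpha_0$. By compactness, uniqueness and \eqref{profile}, the map $\alpha\mapsto Q\in H^2$ is continuous. Since $L$ is invertible on even functions, the implicit function theorem shows that this map is real analytic. So for fixed small $a$, the operator $\cL:H^3_a\to L^2_a$ is analytic in $\alpha$.

Let $\alpha_0>0$ be an accumulation point of $\cE$. Near $\alpha_0$, the nonzero imaginary eigenvalues stay away from $0$, since $0$ always has multiplicity two. They are also bounded, since by \eqref{symbol} the norm of $(i\omega-\cL_0)^{-1}\p_x$ on $L^2_a$ tends to $0$ as $|\omega|\to\infty$. So a sequence of them converges to an eigenvalue $i\omega_0\neq0$ at $\alpha_0$.

The eigenvalues near $i\omega_0$ are given by finitely many convergent Puiseux series \cite[Chapter VII, \S1]{Kat95}. Hence there are an integer $k\geq1$, a sign, and a series $\lambda(\zeta)=\sum_l\lambda_l\zeta^l$ with two properties. First, $\lambda(\zeta)$ is an eigenvalue at $\alpha=\alpha_0\pm\zeta^k$ for all small complex $\zeta$. Second, $\re\lambda(\zeta)=0$ along a sequence of positive $\zeta\to0$. All $\lambda_l$ are therefore imaginary.

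Suppose that $\lambda_l\neq0$ for some $l$ not divisible by $k$, and take the least such $l$. Both choices $\zeta=|\zeta|e^{\pm i\pi/k}$ give a real $\alpha$, and one of them gives $\re\lambda(\zeta)>0$ for small $|\zeta|$. This contradicts Lemma \ref{Lemma, eigen}(2). So $\lambda$ is analytic in $\alpha$ and imaginary for real $\alpha$. Hence $\cE$ contains a neighborhood of $\alpha_0$.

The set of accumulation points is thus open and closed in $(0,\infty)$. It does not contain $1$, so it is empty.
\end{proof}

\subsection{Key decay estimate of the semigroup}
Let $\zeta_1=Q$ and $\zeta_2=\int_{-\infty}^x\Lambda Q$. The functions $e^{-ax}\zeta_k$ are Schwartz functions. The adjoint $\cL^*=-L\p_x$ satisfies $\cL^*\zeta_1=0$ and $\cL^*\zeta_2=\zeta_1$. Moreover,
\begin{equation}\label{pairing}
\la Q',\zeta_1\ra=0,\qquad \la\Lambda Q,\zeta_1\ra=-\la Q',\zeta_2\ra=\tfrac34\|Q\|^2.
\end{equation}
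So the spectral projection $\Pi$ that removes the generalized kernel has range $\{f:\la f,\zeta_1\ra=\la f,\zeta_2\ra=0\}$. Lemma \ref{Lemma, eigen}, \eqref{short} and the facts recalled after \eqref{short} give the following result.

\begin{proposition}\label{Prop, decay}
Let $\alpha\in(0,\infty)\setminus\cE$. Then there is $\nu>0$ such that, for $t>0$,
\[
\|e^{t\cL}\Pi f\|_{L^2_a}\ls e^{-\nu t}\|f\|_{L^2_a},\qquad \|e^{t\cL}\Pi f\|_{L^2_a}\ls t^{-7/8}e^{-\nu t}\|f\|_{H^{-7/4}_a}.
\]
\end{proposition}

By scaling and the symmetry $v\mapsto-v$, the same holds for the linearization around $Q_c^\pm$ when $0<a\leq\sqrt c\,\kappa_0/2$.

\section{Asymptotic stability}\label{Sec, stability}
We first record an inequality for a weight \eqref{weight}. We have $|\varphi_{xx}|\leq b\varphi_x$ and $|\varphi_{xxx}|\leq b^2\varphi_x$. With $g=\sqrt{\varphi_x}f$,
\[
\int\varphi_x|f|^3\leq\|f\|\,\|g\|_{L^4}^2\ls\|f\|\,\|g\|^{3/2}\|g_x\|^{1/2}.
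\]
By Young's inequality, there is $C_0=C_0(\alpha)$ such that
\begin{equation}\label{cubic}
\int\big(|\varphi_{xxx}|\,f\cdot Af+2\varphi_x|f|^3\big)\leq\int\varphi_x\,f_x\cdot Af_x+C_0\big(b^2+\|f\|^{4/3}\big)\int\varphi_x|f|^2.
\end{equation}

\subsection{Decomposition of the solution}
Let $\alpha\notin\cE$, and let $U$ be as in Theorem \ref{Thm, main}. Fix $\kappa\in(0,\kappa_0\sqrt{c_1^0/2})$. For $c\in[c_1^0/2,2c_N^0]$, the profile $Q_c^\pm$ and its derivatives in $x$ and $c$ are $O(e^{-\kappa|x|})$. We fix $a$ and $b$ with
\[
0<b\leq\min\{1,\kappa/4\},\qquad C_0b^2\leq c_1^0/8,\qquad a=b/4.
\]
The constant $C$ in the theorem is taken to be at least $2/a$. Let $\cL_j$, $\Pi_j$ and $\zeta_{j,k}$ be the objects of Section \ref{Sec, linear} for the wave $Q^j_{c_j^0}$.

Let $\chi(x)=\chi_0(x-\ell)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $(-\infty,0]$ and $\chi_0=0$ on $[1,\infty)$. The large number $\ell$ is fixed in Proposition \ref{Prop, local}, and $\delta_0$ is chosen after $\ell$. Until then, constants in $\ls$ do not depend on $\ell$ or $\delta$, and $C_\ell$ denotes constants that may depend on $\ell$.

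We write
\[
S_j=Q^j_{c_j(t)}(x-y_j(t)),\qquad S=\sum_jS_j,\qquad E=U-S,\qquad E_j(x,t)=E(x+y_j(t),t),
\]
and choose $c_j(t)$ and $y_j(t)$ so that
\begin{equation}\label{orth}
\la\chi E_j,\zeta_{j,k}\ra=0,\qquad 1\leq j\leq N,\quad k=1,2.
\end{equation}
For large $\ell$ and $c$ near $c_j^0$, \eqref{pairing} shows that the matrix pairing $\chi\p_xQ^j_c$ and $\chi\p_cQ_c^j$ with $\zeta_{j,1}$ and $\zeta_{j,2}$ has an inverse bounded independently of $\ell$. By \eqref{MB}, the pairing of $U(t)$ with a Schwartz function is Lipschitz in $t$. So the implicit function theorem gives Lipschitz parameters satisfying \eqref{orth}, as long as $E$ and $c_j-c_j^0$ are small and the waves are far apart. At $t=0$,
\[
\|E(0)\|+\sum_j\big(|c_j(0)-c_j^0|+|y_j(0)-y_j^0|\big)\leq C_\ell\delta.
\]

The norm $\|E(t)\|$ is not known to be continuous. We use instead the continuous majorant
\[
\cM(t)=\|U_0\|^2-2\la U,S\ra+\|S\|^2\geq\|E(t)\|^2,\qquad \cM(0)=\|E(0)\|^2.
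\]
Let $h(t)=\delta e^{-\gamma_0t}$, where $\gamma_0=\frac a2\min_j(c^0_{j+1}-c_j^0)$, or $\gamma_0=1$ if $N=1$. We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
\cM^{1/2}+\sum_j|c_j-c_j^0|\leq\delta^{1/2},\qquad e^{-a(y_{j+1}-y_j)}\leq h\quad(1\le j<N).
\end{equation}

The remainder solves
\begin{equation}\label{E_eq}
E_t+\p_x\big(AE_{xx}+V(S)E+\cN(E)\big)=F:=F_0+\sum_{j=1}^NF_j,
\end{equation}
where
\[
F_j=(\dot y_j-c_j)\p_xS_j-\dot c_j\p_cS_j,\qquad F_0=-\p_x\Big(\cN(S)-\sum_j\cN(S_j)\Big).
\]
By \eqref{boot}, $|F_0|\ls h\sum_je^{-3b|x-y_j|}$. Define
\[
\mu_j=|\dot c_j|+|\dot y_j-c_j|,\qquad Z_j=\|e^{-b|x|}E_j\|,\qquad K_j=Z_j+\mu_j.
\]
We differentiate \eqref{orth}, use \eqref{E_eq}, and move all derivatives onto $\chi\zeta_{j,k}$. This gives
\begin{equation}\label{mod}
\mu_j\leq C_\ell(Z_j+h),\qquad\text{and hence}\qquad|\dot y_j-c_j^0|\leq C_\ell\delta^{1/2}.
\end{equation}

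\begin{lemma}\label{Lemma, Kato}
Assume \eqref{boot}. Let $\varphi=\theta(b'(x-r(t)))$ with $0<b'\leq1$ and $\dot r\geq2C_0(b'^2+\|E\|^{4/3})$ on $[0,T]$. Then
\begin{equation}\label{Kato_E}
\begin{split}
&\Big[\int\varphi|E|^2\Big]_0^T+\int_0^T\!\!\int\varphi_x\Big(2E_x\cdot AE_x+\frac{\dot r}2|E|^2\Big)\\
&\qquad\leq C\sum_{i=1}^N\int_0^T\!\!\int\varphi\,e^{-3b|x-y_i|}\big(|E|^2+\mu_i^2+h^2\big),
\end{split}
\end{equation}
with $C$ independent of $\ell$, $\delta$, $T$ and $\varphi$.
\end{lemma}
\begin{proof}
Inequality \eqref{local_mass} holds for $E$ in place of $U$, if we add the term
\[
\varphi_x\,E\cdot V(S)E-\varphi\,E\cdot V(S_x)E+2\varphi\,E\cdot F
\]
to the integrand on the right. To see this, let $U$ first be any regular function, and let $\mathcal R$ be the left side of \eqref{MB}. The defect in \eqref{local_mass} is $2\iint\varphi\,U\cdot\mathcal R$, and the defect in the inequality for $E$ is $2\iint\varphi\,E\cdot\mathcal R$. They differ by $2\iint\varphi\,S\cdot\mathcal R$. We apply this to a mollification of $U$ in $x$. The difference tends to zero because $U$ is a weak solution, so the two defects agree.

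Now use $\varphi_t=-\dot r\varphi_x$, $\varphi_x\leq\varphi$, \eqref{cubic}, and the decay of $S_i$, $F_i$ and $F_0$.
\end{proof}

\subsection{Key decay estimate of the remainder}

\begin{proposition}\label{Prop, local}
There exist $\ell$ and $\delta_0$ such that, if $\delta\le\delta_0$ and \eqref{boot} holds on $[0,T]$, then
\[
\sum_{j=1}^N\int_0^TK_j^2\,dt\ls\delta^2,
\]
with a constant independent of $T$.
\end{proposition}
\begin{proof}
We write $\|\cdot\|_T$ for the norm of $L^2(0,T)$, and set
\[
X_j^2=\int e^{-b|x-\ell|}\big(|E_j|^2+|\p_xE_j|^2\big),\qquad Y_j=\|\chi E_j\|_{L^2_a}.
\]
Note that $Y_j\leq C_\ell\|E\|$ and $Z_j\ls X_j+Y_j$.

\textbf{Step 1: the incoming radiation.} We apply Lemma \ref{Lemma, Kato} with $\varphi=\theta(b(x-y_j-\ell))$. This is allowed by \eqref{mod} and the choice of $b$. For $i\leq j$ we use $\theta(x)\leq e^x$, which gives
\[
\varphi\,e^{-3b|x-y_i|}\leq e^{-b\ell}\,e^{-b(y_j-y_i)}\,e^{-2b|x-y_i|}.
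\]
For $i>j$ we use $\varphi\leq1$. Since $\theta'(x)$ is comparable to $e^{-|x|}$, we obtain
\begin{equation}\label{X_est}
\|X_j\|_T\ls C_\ell\delta+e^{-2a\ell}\|K_j\|_T+\delta^{1/2}\sum_{i<j}\|K_i\|_T+\sum_{i>j}\|K_i\|_T.
\end{equation}

\textbf{Step 2: the localized remainder.} In this step all functions are written in the frame centered at $y_j$. By \eqref{E_eq}, the function $\eta=\chi E_j$ solves
\begin{equation}\label{eta_eq}
\eta_t=\cL_j\eta+\chi F_j+G,
\end{equation}
where
\begin{align*}
G&=[\chi,\cL_j]E_j+\p_x(\chi B)-\chi'B+\chi(F-F_j),\\
B&=(\dot y_j-c_j^0)E_j-V\big(S-Q^j_{c_j^0}\big)E_j-\cN(E_j).
\end{align*}
We estimate $G$ in $H_a^{-7/4}$, using the embedding $L^1\subset H^{-3/4}$.
\begin{itemize}
\item The commutator is a second order operator supported in $[\ell,\ell+1]$. So $[\chi,\cL_j]E_j$ and $\chi'B$ are $O(e^{a\ell}X_j)$.
\item The waves $S_i$ with $i\neq j$ satisfy $\chi e^{ax}|S_i|\leq C_\ell h$. Their contribution to $\p_x(\chi B)$ is at most $C_\ell h$, and so is that of $\chi(F-F_j)$.
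\item By \eqref{boot} and \eqref{mod}, the other linear terms in $\chi B$ are at most $C_\ell\delta^{1/2}Y_j$ in $L^2_a$. Also $\|e^{ax}\chi\cN(E_j)\|_{L^1}\ls\|E\|\,Y_j\le\delta^{1/2}Y_j$.
\end{itemize}
Hence
\[
\|G\|_{H^{-7/4}_a}\ls e^{a\ell}X_j+C_\ell\big(\delta^{1/2}Y_j+h\big).
\]

By \eqref{orth}, $\Pi_j\eta=\eta$. Pairing \eqref{eta_eq} with $\zeta_{j,k}$ therefore gives $\la\chi F_j,\zeta_{j,k}\ra=-\la G,\zeta_{j,k}\ra$. So
\[
\|\chi F_j\|_{L^2_a}\ls\mu_j\ls\|G\|_{H^{-7/4}_a}.
\]
The function $\eta$ lies in $L^\infty(0,T;L^2_a)$. Solutions of the linear equation \eqref{eta_eq} are unique in this class, by \eqref{symbol} and Gronwall's inequality. Thus
\[
\eta(t)=e^{t\cL_j}\Pi_j\eta(0)+\int_0^te^{(t-t')\cL_j}\Pi_j(\chi F_j+G)(t')\,dt'.
\]
Proposition \ref{Prop, decay} and Young's inequality now give
\[
\|Y_j\|_T+\|\mu_j\|_T\ls C_\ell\delta+e^{a\ell}\|X_j\|_T+C_\ell\delta^{1/2}\|Y_j\|_T.
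\]
For small $\delta$ the last term is absorbed, and we get
\begin{equation}\label{K_est}
\|K_j\|_T\ls C_\ell\delta+e^{a\ell}\|X_j\|_T.
\end{equation}

\textbf{Step 3: choice of $\ell$.} We insert \eqref{X_est} in \eqref{K_est}. The coefficient of $\|K_j\|_T$ on the right is $O(e^{-a\ell})$, and we fix $\ell$ so that it is at most $\frac12$. From now on, constants may depend on $\ell$. We have
\[
\|K_j\|_T\ls\delta+\delta^{1/2}\sum_{i<j}\|K_i\|_T+\sum_{i>j}\|K_i\|_T.
\]
Downward induction from $j=N$ gives $\|K_j\|_T\ls\delta+\delta^{1/2}\sum_i\|K_i\|_T$ for every $j$. All these norms are finite by \eqref{mod}, so the result follows for small $\delta_0$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{Thm, main}]
The statement about $\cE$ is Proposition \ref{Prop, discrete}.

\textbf{Step 1: orbital stability.} Assume \eqref{boot} on $[0,T]$. Testing \eqref{MB} against $S$ gives
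\[
\cM'=2\la E,F\ra-2\la\cN(E),S_x\ra=O\Big(\sum_jK_j^2+h^2\Big).
\]
So $\cM\ls\delta^2$ by Proposition \ref{Prop, local}. Next, let
\[
M_j=\|S_j\|^2+2\la E,S_j\ra=c_j^{3/2}\|Q\|^2+2\la E,S_j\ra.
\]
We have $\p_tS_j=-c_j\p_xS_j-F_j$ and $A\p_x^3S_j+V(S_j)\p_xS_j=c_j\p_xS_j$. When we differentiate $M_j$ using \eqref{E_eq}, the linear terms cancel up to $O(h)$:
\begin{equation}\label{Mj}
M_j'=2\la\cN(E),\p_xS_j\ra-2\la E,F_j\ra+O(h)=O(K_j^2+h).
\end{equation}
Hence $|c_j(t)-c_j^0|\ls\delta$. Finally, \eqref{mod} and the initial separation give $e^{-a(y_{j+1}-y_j)}\ls\delta^2e^{-\gamma_0t}$.

For small $\delta_0$ these bounds improve \eqref{boot} strictly. By continuity, the decomposition exists for all $t\geq0$, and
\begin{equation}\label{global}
\sup_{t\geq0}\Big(\|E(t)\|+\sum_j|c_j(t)-c_j^0|\Big)\ls\delta,\qquad \sum_j\int_0^\infty K_j^2\,dt\ls\delta^2.
\end{equation}

\textbf{Step 2: decay of the remainder.} Let $\beta=C_1\delta^{4/3}$. For each $T>0$, consider the weight
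\[
\varphi^T(x,t)=\theta\big(\delta^{2/3}(x-\tfrac\beta2(t+T))\big).
\]
By \eqref{global}, it satisfies the hypotheses of Lemma \ref{Lemma, Kato} if $C_1$ is large. Since $\varphi^T(x,T)\geq\frac12$ for $x>\beta T$, we get
\[
\int_{x>\beta T}|E(T)|^2\ls\int\varphi^T(x,0)|E(0)|^2+\sum_i\int_0^\infty\!\!\int\varphi^Te^{-3b|x-y_i|}\big(|E|^2+\mu_i^2+h^2\big).
\]
As $T\to\infty$, $\varphi^T\to0$ pointwise. By \eqref{global} and dominated convergence, the right side tends to $0$.

\textbf{Step 3: convergence of the speeds.} Since $y_j(t)-\beta t\to\infty$, Step 2 gives $Z_j\to0$ and $\la E,S_j\ra\to0$. By \eqref{Mj} and \eqref{global}, $M_j$ has a limit. So $c_j(t)$ converges to some $c_j^+$, and $\dot y_j\to c_j^+$ by \eqref{mod}. Now \eqref{orbital} follows from \eqref{global}, and \eqref{asymptotic} follows from Step 2.
\end{proof}

\appendix
\section{Existence of suitable solutions}\label{Sec, weak}
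For every $\alpha>0$, data in $H^3$ generate global solutions in $C(\R;H^3)$ \cite{Oh09,YZ22}. These conserve the mass. Multiplying \eqref{MB} by $2\varphi U$ and using $U\cdot\p_x\cN(U)=\p_x(uv^2)$ shows that they satisfy \eqref{local_mass} with equality.

Given $U_0\in L^2$, let $U^k$ be such solutions with $U^k(0)\to U_0$ in $L^2$. By \eqref{local_mass} and \eqref{cubic}, the $U^k$ are bounded in $L^2(0,T;H^1(I))$, uniformly over unit intervals $I$. By interpolation they are bounded in $L^6(I\times(0,T))$. Their time derivatives are bounded in $L^\infty_tH^{-3}_x$.

By the Arzel\`a-Ascoli and Aubin-Lions theorems, a subsequence converges to some $U$ weakly in $L^2$, locally uniformly in time, and strongly in $L^3_{loc}(\R\times[0,\infty))$. So $U$ solves \eqref{MB} and $\|U(t)\|\leq\|U_0\|$. The right side of \eqref{local_mass} converges, because the derivatives of $\varphi$ decay exponentially in $x$. On the left, the term at $t=0$ converges and the other terms are weakly lower semicontinuous. Thus $U$ is suitable.

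Finally, by continuous dependence, each solution in Cases 1--3 with $s\geq0$ is a limit of $H^3$ solutions in $C([0,T];L^2)$ for every $T$. The same argument shows that it is suitable.

\end{document}
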